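\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dbip}{d_{bip}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\maxcut}{\textsc{MaxCut}}
\newcommand{\tolbip}{\textsc{Tol-Bip}}
\newcommand{\gapnae}{\textsc{Gap-NAE}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pre}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{cl}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\title{The Time Complexity of Tolerant Bipartiteness Testing\\ and Max-Cut in Dense Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bipartiteness and \maxcut{} are two of the founding problems of graph property testing. The number of samples needed to estimate \maxcut{} within $\eps n^2$ was recently settled, but the running time was not. The best algorithms take time $2^{O(1/\eps^2)}$, while the standard reduction gives a lower bound of only $2^{\Omega(1/\eps)}$. We close this gap. More generally, we show that deciding whether a graph is $\eps$-close to bipartite or $(1+k)\eps$-far from bipartite has time complexity $2^{\Theta(1/(k^2\eps))}$, for all $\eps$ and $k$ below absolute constants. The upper bound is unconditional. The lower bound assumes Gap-ETH, and it holds under ETH up to a polylogarithmic factor in the exponent. Under Gap-ETH, it follows that the classical approximation schemes for dense \maxcut{} are optimal, and that the best additive error achievable in polynomial time is $\Theta(n^2/\sqrt{\log n})$. We also obtain a dichotomy: estimating the distance to a monotone graph property either takes $O(1/\eps^2)$ time or requires $2^{\Omega(1/\eps^2)}$ time.
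\end{abstract}

\section{Introduction}\label{sec:intro}

A property tester reads a small part of a large object and draws an approximate conclusion about all of it. In the dense graph model of Goldreich, Goldwasser and Ron~\cite{GGR98}, the object is an $n$-vertex graph given by its adjacency matrix, and distances are measured as fractions of $n^2$. Two of the first problems solved in this model were testing bipartiteness and estimating \maxcut. They meet in \emph{tolerant} bipartiteness testing, which was studied by Ghosh, Mishra, Raychaudhury and Sen~\cite{GMRS22}.

Such a tester has two costs, the number of entries it reads and the time it spends on them. This paper is about the second. We first define the problem and state our results, and then compare them with earlier work.

\begin{defi}[Bipartite distance]
For a graph $G$ and a bipartition $y:V(G)\to\{-1,1\}$, let $\dbip(G,y)$ be the number of \emph{ordered} pairs $(u,v)$ with $\{u,v\}\in E(G)$ and $y_u=y_v$. The \emph{bipartite distance} of $G$ is
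\[
\dbip(G):=\min_y \dbip(G,y)=2\bigl(|E(G)|-\maxcut(G)\bigr).
\]
The problem $\tolbip(\eps,k)$ is to decide, with probability at least $\frac9{10}$ and using adjacency queries, whether $\dbip(G)\le\eps n^2$ or $\dbip(G)\ge(1+k)\eps n^2$.
\end{defi}

Our lower bound holds however the two parameters are traded against each other. To say this precisely, we define a \emph{parameter curve} to be a sequence of rational pairs $(\eps_\nu,k_\nu)$, computable in time polynomial in $\nu$, with $\nu\le 1/(k_\nu^2\eps_\nu)\le2\nu$ for all large $\nu$. For example, we may fix $k$ and let $\eps\to0$, or fix $\eps$ and let $k\to0$. The hypotheses ETH and Gap-ETH are recalled in Section~\ref{sec:notation}.

\begin{theo}[Main result]\label{theo:main}
Write $\tau=1/(k^2\eps)$.
\begin{itemize}
\item[(i)] For all $\eps,k\in(0,1)$, the problem $\tolbip(\eps,k)$ can be solved in time $2^{O(\tau)}$, with $O(\tau^4)$ non-adaptive queries.
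\item[(ii)] Assume Gap-ETH. There are constants $c,\eps_0,k_0>0$ such that, for every parameter curve in $(0,\eps_0]\times(0,k_0]$, no algorithm solves $\tolbip(\eps,k)$ along that curve in time $O(2^{c\tau})$. Assuming only ETH, the same holds with $2^{\tau/(\log\tau)^a}$ in place of $2^{c\tau}$, for some constant $a$.
\end{itemize}
\end{theo}

The hardest and best-known case is that of constant density.

\begin{coro}[Dense \maxcut]\label{coro:maxcut}
Assume Gap-ETH.
\begin{itemize}
\item[(i)] There is a constant $c>0$ such that \maxcut{} cannot be estimated within $\eps n^2$ in time $2^{c/\eps^2}\,\mathrm{poly}(n)$. The same holds for the cut norm of an $n\times n$ matrix with entries in $[-1,1]$.
\item[(ii)] No polynomial-time algorithm estimates \maxcut{} within $o(n^2/\sqrt{\log n})$.
\end{itemize}
\end{coro}

Both bounds for \maxcut{} match the algorithm of Mathieu and Schudy~\cite{MS08}, which runs in time $O(n^2)+2^{O(1/\eps^2)}$.

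The lower bound is not special to bipartiteness. A graph property $\cP$ is \emph{monotone} if it is closed under deleting vertices and edges. It is \emph{nontrivial} if it contains all edgeless graphs but not all graphs. Let $E_\cP(G)$ be the least number of edges whose deletion puts $G$ in $\cP$.

\begin{theo}[Dichotomy]\label{theo:dichotomy}
Let $\cP$ be a nontrivial monotone property. Consider estimating $E_\cP(G)$ within $\eps n^2$, for $\eps\le\frac12$, on graphs with $n\ge\eps^{-C}$ vertices.
\begin{itemize}
\item[(i)] If some bipartite graph is not in $\cP$, then $O(1/\eps^2)$ time suffices, for a suitable $C=C(\cP)$.
\item[(ii)] If every bipartite graph is in $\cP$, then under Gap-ETH there is $c=c(\cP)>0$ such that time $O(2^{c/\eps^2})$ does not suffice, for any constant $C$.
\end{itemize}
\end{theo}

\subsection{Our results in the context of the literature}

Approximation schemes for dense \maxcut{} go back to Arora, Karger and Karpinski~\cite{AKK99} and Fernandez de la Vega~\cite{FdlV96}. The estimator of~\cite{GGR98} runs in time $2^{\tO(1/\eps^3)}$. Frieze and Kannan~\cite{FK99}, and Alon, Fernandez de la Vega, Kannan and Karpinski~\cite{AFKK03}, achieve $2^{\tO(1/\eps^2)}$. Mathieu and Schudy~\cite{MS08} removed the logarithm from the exponent. The sample complexity was recently shown to be $\Theta(1/\eps^2)$~\cite{BK26,BW26}, and the non-adaptive query complexity to be $\Theta(1/\eps^4)$~\cite{BW26,He26}. Exhaustive search on the optimal sample again takes time $2^{O(1/\eps^2)}$.

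The standard lower bound comes from blowing up a hard bounded-degree graph on $m$ vertices. This gives an additive gap of order $n^2/m$, and hence a lower bound of $2^{\Omega(1/\eps)}$ under Gap-ETH. To our knowledge, no larger power of $1/\eps$ in the exponent was known for \maxcut. Alon, Shapira and Sudakov~\cite{ASS09} proved that it is NP-hard to estimate $E_\cP$ within $n^{2-\delta}$ for the properties in Theorem~\ref{theo:dichotomy}(ii). Our proof of that theorem uses their extremal result and follows their passage to nearly complete graphs.

Ordinary bipartiteness testing takes time polynomial in $1/\eps$~\cite{GGR98,AK02}. The tolerant tester of~\cite{GMRS22} works at ratio $2+k$. It makes $\tO(1/(k^8\eps^3))$ queries and runs in time $2^{O(\frac{1}{k^3\eps}\log\frac1{k\eps})}$. At ratio $1+k$, additive estimation gives time $2^{O(1/(k^2\eps^2))}$. Theorem~\ref{theo:main}(i) improves both running times. Its algorithm is the greedy algorithm of~\cite{MS08}, with an analysis that takes degrees into account. We have not tried to optimize its number of queries. Our main contribution is the lower bound.

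\subsection{Other related work}

Fotakis, Lampis and Paschos~\cite{FLP16} determined, nearly tightly, how the time needed to approximate \maxcut{} to \emph{constant} accuracy depends on the average degree. Jain, Koehler and Risteski~\cite{JKR19} obtained tight bounds under Gap-ETH for Ising models when the error is measured in the Frobenius norm. That measure allows sparse instances with large weights, which an adjacency matrix cannot express.

For free games, which have large alphabets, Aaronson, Impagliazzo and Moshkovitz~\cite{AIM14} left a similar gap between $1/\eps$ and $1/\eps^2$; see also~\cite{MR17}. Golowich~\cite{Gol26} addressed that gap for free games and for approximate Nash equilibria. Our problem has Boolean variables.

Carenini and Seth~\cite{CS26} showed that testing and distance estimation have polynomially related \emph{query} complexities for every graph property. Bipartiteness shows that their running times can be exponentially far apart.

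The idea behind our gadget is that a random matrix with linearly many rows embeds $\ell_2$ into $\ell_1$~\cite{FLM77,Kas77}. Such embeddings were used in~\cite{BGGLT19} to transfer hardness between matrix norms. Here we must also keep the entries bounded, the size linear and the degree prescribed, and then turn the matrix into a simple graph.

\subsection{Organization}

Section~\ref{sec:overview} states the main technical theorem and outlines its proof. Section~\ref{sec:reduction} describes the reduction, and Section~\ref{sec:correctness} proves that it is correct. We derive the lower bounds in Section~\ref{sec:lower}, give the matching algorithm in Section~\ref{sec:algo}, and conclude in Section~\ref{sec:conclusion}. Two routine proofs and the tail bounds we use are in the appendix.

\subsection{Notation}\label{sec:notation}

Graphs are simple. We write $G(u,v)\in\{0,1\}$ for the adjacency matrix, and $E_r(G)$ for the least number of monochromatic edges in an $r$-coloring of $G$. Thus $\dbip(G)=2E_2(G)$. The \emph{$B$-blow-up} of a graph replaces each vertex by an independent set of $B$ twins. Twins may be assumed to get the same color in an optimal coloring, so blowing up multiplies $E_r$ by exactly $B^2$. The cut norm of a matrix is the largest absolute value of the sum of the entries of a submatrix.

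All algorithms are randomized, with error probability at most $\frac13$ unless stated otherwise. Sampling a vertex and querying a pair each take unit time.

\emph{ETH}~\cite{IPZ01} states that, for some $c>0$, satisfiability of 3-CNF formulas on $n$ variables cannot be decided in time $O(2^{cn})$. \emph{Gap-ETH}~\cite{Din16,MR17} states that, for some $c,\gamma,C>0$, time $O(2^{cn})$ does not suffice for the following task. Given a 3-CNF formula with $n$ variables and at most $Cn$ clauses, decide whether it is satisfiable or every assignment violates at least a $\gamma$ fraction of its clauses.

\section{Overview of the proof of Theorem~\ref{theo:main}}\label{sec:overview}

We reduce from the problem $\gapnae(\gamma,\Delta)$. An instance $\Phi$ consists of $m$ clauses. Each clause is a triple of literals $x_u$ or $-x_u$, over variables $x_u\in\{-1,1\}$, with repetitions allowed. Every variable occurs at least once and at most $\Delta$ times, so there are at most $3m$ variables. A clause is \emph{satisfied} if its three literals are not all equal. In a \emph{yes-instance}, some assignment satisfies every clause. In a \emph{no-instance}, every assignment violates at least $\gamma m$ clauses. The following standard fact is proved in Appendix~\ref{sec:remaining}.

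\begin{pre}\label{pre:nae}
Under Gap-ETH, there are constants $\gamma\in(0,1)$, $\Delta\ge1$ and $c_0>0$ such that $\gapnae(\gamma,\Delta)$ cannot be solved in time $O(2^{c_0m})$. Under ETH, there are constants $\gamma,\Delta,a_0$ such that it cannot be solved in time $O(2^{m/(\log m)^{a_0}})$.
\end{pre}

Our main technical result is unconditional.

\begin{theo}\label{theo:reduction}
For all $\gamma$ and $\Delta$, there are a constant $K\ge1$ and a randomized polynomial-time algorithm \textsc{Reduce} with the following guarantee. Given an instance $\Phi$ of $\gapnae(\gamma,\Delta)$ with $m$ clauses and an integer $1\le D\le m$, it outputs a graph $H$ and an integer $\theta$ such that:
\begin{itemize}
\item[(a)] $H$ has at most $Km$ vertices and maximum degree at most $KD$, and $mD/K\le\theta\le KmD$;
\item[(b)] if $\Phi$ is a yes-instance, then $\dbip(H)\le\theta$ with probability at least $0.98$;
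\item[(c)] if $\Phi$ is a no-instance, then $\dbip(H)\ge\theta+m\sqrt D/K$ with probability at least $0.98$.
\end{itemize}
\end{theo}

The gap grows with the degree, while the number of vertices does not. The instance has $\eps\approx D/m$ and $k\approx1/\sqrt D$, so that $1/(k^2\eps)\approx m$ for every $D$.

\subsection{Brief description of the reduction}

We split the clauses into groups of size $D$. A \emph{row} of a group picks two literals at random from each clause of the group, and adds up half their differences. A violated clause contributes $0$. A satisfied clause contributes a uniform element of $\{-1,0,1\}$, however it is satisfied. So the value of a row is a random walk, whose length is the number of satisfied clauses in the group.

We attach a new $\pm1$ variable to each row. Its best choice is the sign of the row, so the resulting bilinear form measures the sum of the absolute values of the rows. We use only $O(m)$ rows in total.

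This form has coefficients of both signs. To obtain a graph, we make a positive and a negative copy of each variable, and add a weighted clique on each group. The cliques make all weights nonnegative. They contribute a sum of squares, which vanishes when the two copies of each variable are on opposite sides.

\subsection{Completeness}

Under a satisfying assignment, every walk has the full length $D$. The sum of the absolute values of the rows is then close to a number that we can compute without knowing the assignment. This number determines $\theta$.

\subsection{Soundness}

Each violated clause shortens the walks of its group by one step. This lowers their expected absolute value by $\Omega(1/\sqrt D)$. A group has $\Theta(D)$ rows, so $\gamma m$ violated clauses cause a total loss of $\Omega(m\sqrt D)$. Linearly many rows give enough concentration for a union bound over all assignments.

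\section{Reduction to Tolerant Bipartiteness Testing (Proof of Theorem~\ref{theo:reduction})}\label{sec:reduction}

We may assume that $D$ divides $m$. Otherwise we add fewer than $D$ clauses on fresh variables, which at most doubles $m$, and we halve $\gamma$. Put
\[
R=\Bigl\lceil\frac{20000}{\gamma^2}\Bigr\rceil,\qquad
b=\Bigl\lceil\frac{10^5R\Delta^4}{\gamma^2}\Bigr\rceil,\qquad
M=Rm,\qquad
\lambda=\frac{\gamma M\sqrt D}{36}.
\]
Let $S_i$ be a sum of $i$ independent uniform elements of $\{-1,0,1\}$, and let $\varphi(i)=\E|S_i|$.

\subsection*{Formal description of $\textsc{Reduce}(\Phi,D)$}

\begin{description}
\item[Step-1]
\begin{description}
\item[(i)] Split the clauses arbitrarily into $m/D$ groups of size $D$. Give each group $RD$ rows, so that there are $M$ rows in total.
\item[(ii)] For each row $j$ and each clause $C$ of its group, independently choose one of the six ordered pairs of distinct positions in $C$ uniformly at random. Let $\ell_{j,C}$ and $\ell'_{j,C}$ be the literals in these positions. Define the matrix $A$ by
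\[
(Ax)_j=\sum_{C}\frac{\ell_{j,C}(x)-\ell'_{j,C}(x)}{2}.
\]
A variable has at most $\Delta$ occurrences, so $|A_{ju}|\le\Delta/2$.
\end{description}

\item[Step-2]
\begin{description}
\item[(i)] Create two \emph{nodes} $u^{+},u^{-}$ for each variable $u$, and two nodes $j^{+},j^{-}$ for each row $j$. For a group $g$, let $U_g$ consist of the nodes of its rows and of the variables that occur in it.
\item[(ii)] For nodes $p,q$, possibly equal, start with $W_{pq}=\Delta\,|\{g:p,q\in U_g\}|$. Then, for each row $j$, variable $u$ and signs $\sigma,\sigma'\in\{-1,1\}$, subtract $\sigma\sigma'A_{ju}$ from the entries of $W$ at $(j^\sigma,u^{\sigma'})$ and $(u^{\sigma'},j^\sigma)$.
\item[(iii)] Put $P=W/(2\Delta^2)$.
\end{description}

\item[Step-3] Replace each node by a class of $b$ vertices. Join two distinct vertices, from the classes of $p$ and $q$, independently with probability $P_{pq}$. This is the graph $H$.

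\item[Step-4] Put
\[
\theta_0=\frac{b^2}{2}\,\one^{\top}P\one-b\operatorname{tr}P,
\qquad
\theta_1=\theta_0-\frac{b^2}{\Delta^2}\bigl(2M\varphi(D)-3\lambda\bigr).
\]
Output $H$ and $\theta=\lfloor\theta_1\rfloor$.
\end{description}

Step-3 is well defined. If $A_{ju}\ne0$, then the nodes of $j$ and $u$ lie in a common set $U_g$, so $W$ is nonnegative. Each node lies in at most $\Delta$ of the sets $U_g$, so every entry of $W$ is at most $\Delta^2+\Delta/2\le2\Delta^2$.

The analysis has four parts.
\begin{description}
\item[Completeness:] statement (b) of Theorem~\ref{theo:reduction}.
\item[Soundness:] statement (c) of Theorem~\ref{theo:reduction}.
\item[Size:] statement (a) of Theorem~\ref{theo:reduction}.
\item[Time complexity:] \textsc{Reduce} runs in polynomial time.
\end{description}

The last two can be read off from the description. The number $\varphi(D)$ is computed by dynamic programming, and the other steps clearly take polynomial time. There are at most $2(R+3)m\le4Rm$ nodes, and $2RD\le|U_g|\le4RD$ for every $g$. Hence $H$ has at most $4bRm$ vertices and maximum degree at most $4b\Delta RD$.

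The terms involving $A$ cancel in $\one^\top W\one$, so $\one^\top W\one=\Delta\sum_g|U_g|^2$. Therefore
\[
\frac{b^2R^2mD}{\Delta}\le\frac{b^2}{2}\,\one^\top P\one\le\frac{4b^2R^2mD}{\Delta}.
\]
We have $\operatorname{tr}P\le4Rm$, $\varphi(D)\le D$, $3\lambda\le MD$ and $b\ge\Delta$. So the other terms of $\theta_1$ have total absolute value at most $7b^2RmD/\Delta$. Since $R\ge14$, this gives $\theta=\Theta(mD)$, with constants that depend only on $\gamma$ and $\Delta$. This proves (a) for large enough $K$.

\section{Proof of Correctness of \textsc{Reduce}}\label{sec:correctness}

For an assignment $x$, let $n_g(x)$ be the number of clauses of group $g$ that $x$ satisfies. Define
\[
Z(x)=\sum_j|(Ax)_j|,\qquad Z^*=\max_xZ(x).
\]
By bilinearity, $Z^*$ is also the maximum of $z^\top Ax$ over all real vectors $x,z$ with entries in $[-1,1]$. We use three lemmas, which are proved at the end of this section.

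\begin{lem}[Walk lemma]\label{lem:walk}
For $0\le i<D$, we have $\varphi(i+1)-\varphi(i)\ge\frac1{9\sqrt D}$.
\end{lem}

\begin{lem}[Row lemma]\label{lem:row}
With probability at least $0.99$ over Step-1, every assignment $x$ satisfies
\[
\Bigl|Z(x)-RD\sum_g\varphi(n_g(x))\Bigr|\le\lambda.
\]
\end{lem}

\begin{lem}[Graph lemma]\label{lem:graph}
For every outcome of Step-1, with probability at least $0.99$ over Step-3,
\[
\Bigl|\dbip(H)-\theta_0+\frac{2b^2}{\Delta^2}Z^*\Bigr|\le\frac{b^2\lambda}{\Delta^2}.
\]
\end{lem}

With probability at least $0.98$, the conclusions of Lemmas~\ref{lem:row} and~\ref{lem:graph} both hold. We assume this in the next two subsections.

\subsection{Proof of Completeness}

Let $x$ satisfy every clause. Then $n_g(x)=D$ for each of the $m/D$ groups, so Lemma~\ref{lem:row} gives
\begin{equation}\label{eq:yes}
Z^*\ge M\varphi(D)-\lambda.
\end{equation}
By Lemma~\ref{lem:graph},
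\[
\dbip(H)\le\theta_0-\frac{2b^2}{\Delta^2}\bigl(M\varphi(D)-\lambda\bigr)+\frac{b^2\lambda}{\Delta^2}=\theta_1.
\]
Since $\dbip(H)$ is an integer, it is at most $\theta$. This proves (b).

\subsection{Proof of Soundness}

In a no-instance, every $x$ has $\sum_g(D-n_g(x))\ge\gamma m$. By Lemma~\ref{lem:walk},
\[
RD\sum_g\varphi(n_g(x))\le M\varphi(D)-RD\cdot\frac{\gamma m}{9\sqrt D}=M\varphi(D)-4\lambda.
\]
So Lemma~\ref{lem:row} gives
\begin{equation}\label{eq:no}
Z^*\le M\varphi(D)-3\lambda.
\end{equation}
By Lemma~\ref{lem:graph},
\[
\dbip(H)\ge\theta_0-\frac{2b^2}{\Delta^2}\bigl(M\varphi(D)-3\lambda\bigr)-\frac{b^2\lambda}{\Delta^2}
=\theta_1+\frac{2b^2\lambda}{\Delta^2}.
\]
The last term is a positive constant times $m\sqrt D$. This proves (c) for large enough $K$. It remains to prove the three lemmas.

\subsection*{Proof of the walk lemma (Lemma~\ref{lem:walk})}

Let $\xi$ be uniform in $\{-1,0,1\}$ and let $h$ be an integer. Then $\E|h+\xi|-|h|$ equals $\frac23$ if $h=0$, and equals $0$ otherwise. Hence
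\[
\varphi(i+1)-\varphi(i)=\tfrac23\,\pr(S_i=0).
\]
The function $\pi_i(h)=\pr(S_i=h)$ is even. It is also nonincreasing for $h\ge0$, by induction on $i$, because
\[
\pi_{i+1}(h)-\pi_{i+1}(h+1)=\tfrac13\bigl(\pi_i(h-1)-\pi_i(h+2)\bigr)
\quad\text{and}\quad |h-1|\le h+2.
\]
The variance of $S_i$ is at most $\frac23D$, so Chebyshev's inequality gives $\pr(|S_i|<2\sqrt D)\ge\frac56$. This range contains at most $5\sqrt D$ integers, and $0$ is the most likely of them. Thus $\pr(S_i=0)\ge1/(6\sqrt D)$, and the lemma follows. \qed

\subsection*{Proof of the row lemma (Lemma~\ref{lem:row})}

Fix $x$ and a row $j$ of group $g$. If $x$ violates a clause, then its three literals are equal, and it contributes $0$ to $(Ax)_j$. If $x$ satisfies the clause, then exactly two of its literals are equal. In that case, each of the contributions $-1,0,1$ arises from two of the six ordered pairs. So $(Ax)_j$ is distributed as $S_{n_g(x)}$, and
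\[
\E Z(x)=RD\sum_g\varphi(n_g(x)).
\]
The variable $Z(x)$ is a function of $MD$ independent choices. Changing one choice changes it by at most $2$. By Lemma~\ref{lem:bounded},
\[
\pr\bigl(|Z(x)-\E Z(x)|>\lambda\bigr)\le2\exp\Bigl(-\frac{\lambda^2}{2MD}\Bigr)=2\exp\Bigl(-\frac{\gamma^2Rm}{2592}\Bigr)\le2e^{-7.7m}.
\]
There are at most $2^{3m}$ assignments, and $2\cdot2^{3m}e^{-7.7m}<0.01$. \qed

\subsection*{Proof of the graph lemma (Lemma~\ref{lem:graph})}

We first find the minimum of the quadratic form of $W$.

\begin{cl}\label{cl:form}
The minimum of $s^\top Ws$, over vectors $s$ with entries in $[-1,1]$, equals $-8Z^*$. It is attained by a vector with entries in $\{-1,1\}$.
\end{cl}

\begin{proof}
Put $x_u=(s_{u^+}-s_{u^-})/2$ and $z_j=(s_{j^+}-s_{j^-})/2$. These numbers lie in $[-1,1]$. By Step-2,
\[
s^\top Ws=\Delta\sum_g\Bigl(\sum_{p\in U_g}s_p\Bigr)^2-8z^\top Ax\ \ge\ -8Z^*.
\]
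Conversely, choose sign vectors $x,z$ with $z^\top Ax=Z^*$, and set $s_{u^\pm}=\pm x_u$ and $s_{j^\pm}=\pm z_j$. Each $U_g$ is a union of pairs of nodes with opposite values. So every square vanishes, and equality holds.
\end{proof}

Let $y$ be a bipartition of $V(H)$, and let $s_p$ be its average on the class of $p$. An ordered pair $(v,v')$ of distinct vertices, from the classes of $p$ and $q$, contributes $P_{pq}(1+y_vy_{v'})/2$ to $\E\,\dbip(H,y)$. We sum this over all ordered pairs and subtract the terms with $v=v'$. This gives
\[
\E\,\dbip(H,y)=\frac{b^2}2\bigl(\one^\top P\one+s^\top Ps\bigr)-b\operatorname{tr}P
=\theta_0+\frac{b^2}{4\Delta^2}\,s^\top Ws.
\]
By Claim~\ref{cl:form}, the minimum of this expression over $y$ is exactly $\theta_0-2b^2Z^*/\Delta^2$.

The matrix $P$ has at most $\sum_g|U_g|^2\le16R^2mD$ nonzero entries. So $H$ has at most $8b^2R^2mD$ possible edges, and each of them changes $\dbip(H,y)$ by at most $2$. By Lemma~\ref{lem:bounded},
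\[
\pr\Bigl(|\dbip(H,y)-\E\,\dbip(H,y)|>\frac{b^2\lambda}{\Delta^2}\Bigr)
\le2\exp\Bigl(-\frac{b^2\gamma^2m}{20736\,\Delta^4}\Bigr)\le2e^{-4bRm}.
\]
A union bound over the at most $2^{4bRm}$ bipartitions finishes the proof. \qed

\section{Lower Bounds on the Running Time}\label{sec:lower}

Fix $\gamma$ and $\Delta$ from Proposition~\ref{pre:nae}, and the corresponding $K$ from Theorem~\ref{theo:reduction}.

\subsection{Proof of Theorem~\ref{theo:main}(ii)}

Put $\eps_0=1/K^3$ and $k_0=1/(2K^2)$, and fix a parameter curve in $(0,\eps_0]\times(0,k_0]$. Given $\Phi$ with $m$ clauses, where $m$ is large, let $(\eps,k)$ be the point of the curve with index $\nu=\lceil8K^7m\rceil$. Then $8K^7m\le\tau\le18K^7m$. Run \textsc{Reduce} with
\[
D=\min\Bigl\{m,\ \Bigl\lfloor\frac1{4K^4k^2}\Bigr\rfloor\Bigr\}\ge1.
\]
By Theorem~\ref{theo:reduction}(a),
\begin{equation}\label{eq:parameters}
\frac{m\sqrt D/K}{\theta}\ge\frac1{K^2\sqrt D}\ge2k
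\qquad\text{and}\qquad
\frac{\theta}{|V(H)|^2}\ge\frac{D}{K^3m}\ge\eps.
\end{equation}
The last inequality follows from $\eps\le\eps_0$ if $D=m$. Otherwise it follows from $D\ge1/(8K^4k^2)$ and $\tau\ge8K^7m$.

Let $B=\lceil6/k\rceil$ and $n=\lceil B\sqrt{\theta/\eps}\,\rceil$. By~\eqref{eq:parameters}, $n\ge B|V(H)|$. Let $G$ be the $B$-blow-up of $H$, padded with isolated vertices to have $n$ vertices. Its size is polynomial in $m$, and $\dbip(G)=B^2\dbip(H)$.

With probability at least $0.98$, the following holds. A yes-instance gives $\dbip(G)\le B^2\theta\le\eps n^2$. A no-instance gives
\[
\dbip(G)\ge(1+2k)B^2\theta\ge(1+2k)\eps(n-1)^2\ge(1+k)\eps n^2,
\]
since $n\ge6/k$. So one call to a tester for $\tolbip(\eps,k)$ decides $\Phi$ with probability more than $\frac23$. As $\tau\le18K^7m$, Proposition~\ref{pre:nae} gives the theorem with $c=c_0/(36K^7)$, and with $a=a_0+1$ under ETH. \qed

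\subsection{Proof of Corollary~\ref{coro:maxcut}}

Run \textsc{Reduce} with $D=m$. The two cases differ in $\maxcut(H)$ by at least $m^{3/2}/(2K)$, around a threshold that we can compute. So in $H$, or in any blow-up of $H$, with $n$ vertices, the gap is at least $n^2/(2K^3\sqrt m)$. An estimate with $\eps=1/(5K^3\sqrt m)$ therefore decides $\Phi$. This proves (i) for \maxcut.

The cut norm of
\[
\frac1\Delta\begin{pmatrix}A&-A\\-A&A\end{pmatrix}
\]
is exactly $Z^*/\Delta$. After padding with zero columns, this is a square matrix of order $2M=O(m)$ with entries in $[-1,1]$. By~\eqref{eq:yes} and~\eqref{eq:no}, its gap is $2\lambda/\Delta=\Omega(m^{3/2})$. This proves (i) for the cut norm.

For (ii), suppose that an algorithm runs in time $O(n^d)$, where $d\ge2$, and has error $o(n^2/\sqrt{\log n})$. Apply it to a blow-up of $H$ with $n=\Theta(2^{c_0m/(2d)})$ vertices. Its error is $o(n^2/\sqrt m)$, so it decides $\Phi$ for all large $m$. The total time is $O(2^{c_0m})$, which contradicts Proposition~\ref{pre:nae}. \qed

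\subsection{Proof of Theorem~\ref{theo:dichotomy}}

For (i), let $F\notin\cP$ be bipartite. No graph in $\cP$ contains $F$ as a subgraph. By the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST54}, an $n$-vertex graph in $\cP$ has $O(n^{2-1/|V(F)|})$ edges. So for a suitable $C$, the number $E_\cP(G)$ is within $\eps n^2/2$ of $|E(G)|$. We can estimate $|E(G)|$ within $\eps n^2/2$ from $O(1/\eps^2)$ random pairs.

For (ii), choose $F\notin\cP$ with the smallest chromatic number, and call this number $r+1$. Then $r\ge2$, and every $r$-colorable graph is in $\cP$. We use the following result.

\begin{pre}[Alon, Shapira and Sudakov~\cite{ASS09}]\label{pre:ass}
For every graph $F$ with chromatic number $r+1\ge3$, there are $\mu,\zeta\in(0,1)$ with the following property. If an $n$-vertex graph $G$ has minimum degree at least $(1-\mu)n$, then making $G$ free of copies of $F$ requires deleting at least $E_r(G)-O(n^{2-\zeta})$ edges.
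\end{pre}

For such graphs $G$ we therefore have
\begin{equation}\label{eq:ass}
E_r(G)-O(n^{2-\zeta})\le E_\cP(G)\le E_r(G).
\end{equation}
The next claim is proved in Appendix~\ref{sec:remaining}.

\begin{cl}\label{cl:join}
Let $H$ have $h$ vertices. Form $H_1$ by adding $r-2$ independent sets of size $h$, each joined to all vertices outside it. Then $E_r(H_1)=E_2(H)$.
\end{cl}

Take $H$ from \textsc{Reduce} with $D=m$, and let $H_2$ be the disjoint union of $r$ copies of $H_1$. Then $H_2$ has at most $r^2Km$ vertices, and $E_r(H_2)=rE_2(H)$. Shifting the colors cyclically between the copies gives an optimal coloring of $H_2$ whose color classes have equal size.

Let $G$ be the $B$-blow-up of $H_2$, with every missing edge then added independently with probability $1-\mu/2$. Let $n=|V(G)|$. For a coloring with class sizes $n_1,\dots,n_r$, the expected number of monochromatic edges of $G$ is
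\[
\Bigl(1-\frac\mu2\Bigr)\sum_{i=1}^r\binom{n_i}2+\frac\mu2\cdot(\text{number of monochromatic edges of the blow-up}).
\]
The balanced optimal coloring minimizes both terms at once. Apply Lemma~\ref{lem:bounded} to each of the $r^n$ colorings and to each degree. With probability $1-o(1)$, the graph $G$ has minimum degree at least $(1-\mu)n$, and
\[
E_r(G)=\Bigl(1-\frac\mu2\Bigr)r\binom{n/r}{2}+\frac\mu2B^2rE_2(H)\pm O(n^{3/2}).
\]
The first term is known. The second term differs between the two cases by at least
\[
\frac\mu2B^2r\cdot\frac{m^{3/2}}{2K}\ge\frac{\mu n^2}{4r^3K^3\sqrt m}=:5\eps n^2.
\]
Choose $B$ to be a large enough polynomial in $m$. Then $n\ge\eps^{-C}$, and the term $O(n^{3/2})$ and the error in~\eqref{eq:ass} add up to at most $\eps n^2$. An estimate of $E_\cP(G)$ within $\eps n^2$ now decides $\Phi$. Since $1/\eps^2=O(m)$, with a constant that does not depend on $C$, Proposition~\ref{pre:nae} gives (ii). \qed

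\section{A Matching Algorithm (Proof of Theorem~\ref{theo:main}(i))}\label{sec:algo}

Let $V=V(G)$ and $\beta=\dbip(G)/n^2$. For $x:V\to[-1,1]$, and for independent uniform vertices $u$ and $v$, define
\[
\Psi(x)=\E_{u,v}\Bigl[G(u,v)\,\frac{1+x(u)x(v)}2\Bigr].
\]
Since $G(u,u)=0$, the function $\Psi$ is multilinear. It equals $\dbip(G,x)/n^2$ on bipartitions. So its minimum is $\beta$, attained at some bipartition $x^*$.

\subsection*{Formal description of $\textsc{Greedy-Test}(G,\eps,k)$}

\begin{description}
\item[Step-1] Let $C=4\cdot10^6$, $t=\lceil C/(k^2\eps)\rceil$ and $T=t^2$. Sample vertices $v_i,w_i,w_i'$ for $1\le i\le T$, uniformly and independently. Query all pairs among them.

\item[Step-2] For each $s=(s_1,\dots,s_t)\in\{-1,1\}^t$, do the following.
\begin{description}
\item[(i)] For $i=t+1,\dots,T$ in turn, define $g_i:V\to\{-1,1\}$ by
\[
g_i(u)=\begin{cases}-1&\text{if }\sum_{j<i}G(u,v_j)s_j>0,\\ 1&\text{otherwise,}\end{cases}
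\]
and set $s_i=g_i(v_i)$. Put $x^s=\frac1T\sum_{i=t+1}^Tg_i$. These functions are evaluated only at sampled vertices.
\item[(ii)] Compute
\[
\psi_s=\frac1T\sum_{j=1}^TG(w_j,w_j')\,\frac{1+x^s(w_j)x^s(w_j')}2.
\]
If $\psi_s\le(1+k/2)\eps$, then \textsc{Accept} and stop.
\end{description}

\item[Step-3] \textsc{Reject}.
\end{description}

The algorithm makes $O(t^4)$ queries and runs in time $O(2^tt^4)$. Its correctness rests on the following lemma.

\begin{lem}[Greedy lemma]\label{lem:greedy}
For $s^*=(x^*(v_1),\dots,x^*(v_t))$, we have
\[
\E\,\Psi(x^{s^*})\le\beta+17\sqrt{\beta/t}+169/t.
\]
\end{lem}

\paragraph{Completeness.} Suppose that $\beta\le\eps$. By Lemma~\ref{lem:greedy}, the nonnegative variable $\Psi(x^{s^*})-\beta$ has mean at most $k\eps/100$. By Markov's inequality, $\Psi(x^{s^*})\le(1+k/4)\eps$ with probability at least $0.96$. Given the $v_i$, the number $\psi_{s^*}$ is an average of $T$ independent variables in $[0,1]$ with mean $\Psi(x^{s^*})$. Note that $(1+k/5)(1+k/4)\le1+k/2$. So by Lemma~\ref{lem:chernoff}, $\psi_{s^*}$ then exceeds $(1+k/2)\eps$ with probability at most $e^{-k^2\eps T/75}<0.01$.

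\paragraph{Soundness.} Suppose that $\beta\ge(1+k)\eps$. Then $\Psi(x^s)\ge(1+k)\eps$ for every $s$. Note that $1+k/2\le(1-k/4)(1+k)$. By Lemma~\ref{lem:chernoff} and a union bound, the algorithm accepts with probability at most
\[
2^te^{-k^2\eps T/48}\le2^te^{-Ct/48}<0.01.
\]

\subsection*{Proof of the greedy lemma (Lemma~\ref{lem:greedy})}

We follow the fictitious cut argument of Mathieu and Schudy~\cite{MS08}. Run the algorithm with $s=s^*$, and put $g_i=x^*$ for $i\le t$. Then, for every $i$, the function $g_i$ is determined by $v_1,\dots,v_{i-1}$, and $s_i=g_i(v_i)$. Let
\[
x_i=\frac1i\sum_{j\le i}g_j,\qquad f_i=\E\,\Psi(x_i),
\]
so that $f_t=\beta$. For a vertex $u$, define
\[
d(u)=\E_vG(u,v),\qquad
h_i(u)=\E_v\bigl[G(u,v)x_i(v)\bigr],\qquad
e_i(u)=\frac1i\sum_{j\le i}G(u,v_j)s_j-h_i(u).
\]
The variable $i\,e_i(u)$ is a sum of $i$ martingale differences, namely $G(u,v_j)g_j(v_j)-\E_v[G(u,v)g_j(v)]$. Each has second moment at most $d(u)$. Put $\rho_i(u)=e_i(u)^2/d(u)$, and $\rho_i(u)=0$ if $d(u)=0$. Then
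\begin{equation}\label{eq:variance}
\E\,\rho_i(u)\le1/i.
\end{equation}
The local cost $\kappa_i(u)=\frac12\bigl(d(u)+x_i(u)h_i(u)\bigr)$ is nonnegative, and $\E_u\kappa_i(u)=\Psi(x_i)$.

\begin{cl}\label{cl:loss}
For $t\le i<T$ and every vertex $u$,
\[
\bigl(g_{i+1}(u)-x_i(u)\bigr)h_i(u)\le4\rho_i(u)+4\sqrt{\rho_i(u)\kappa_i(u)}.
\]
\end{cl}

\begin{proof}
We drop $u$ and the indices. The left side is at most $gh+|h|$, which is $0$ unless $gh>0$. If $gh>0$, then the greedy rule gives $(h+e)h\le0$. So $|e|\ge|h|>0$, and the left side is at most $2|h|$. If $|h|\ge d/2$, then $2|h|\le2e^2/|h|\le4\rho$. If $|h|<d/2$, then $\kappa\ge d/4$, and $2|h|\le2|e|=2\sqrt{\rho d}\le4\sqrt{\rho\kappa}$.
\end{proof}

We have $x_{i+1}=x_i+(g_{i+1}-x_i)/(i+1)$ and $|g_{i+1}-x_i|\le2$. Expanding the quadratic function $\Psi$ gives
\[
\Psi(x_{i+1})\le\Psi(x_i)+\frac{\E_u\bigl[(g_{i+1}(u)-x_i(u))h_i(u)\bigr]}{i+1}+\frac2{(i+1)^2}.
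\]
Take expectations, and use Claim~\ref{cl:loss}, inequality~\eqref{eq:variance} and the Cauchy--Schwarz inequality. This gives
\[
f_{i+1}\le f_i+4\sqrt{f_i}\;i^{-3/2}+6i^{-2}.
\]
Let $f=\max_{t\le i\le T}f_i$. Since $\sum_{i\ge t}i^{-3/2}\le3/\sqrt t$ and $\sum_{i\ge t}i^{-2}\le2/t$, we get
\[
f\le\beta+12\sqrt{f/t}+12/t.
\]
Using $12\sqrt{f/t}\le f/2+72/t$, we first obtain $f\le2\beta+168/t$. Substituting this back gives
\[
f\le\beta+17\sqrt{\beta/t}+168/t.
\]
Finally, $\|x^{s^*}-x_T\|_\infty=t/T=1/t$, and $|\Psi(x)-\Psi(x')|\le\|x-x'\|_\infty$ for all $x,x'\in[-1,1]^V$. The lemma follows. \qed

\section{Conclusion}\label{sec:conclusion}

Under Gap-ETH, the running time of tolerant bipartiteness testing at ratios close to $1$ is now known up to a constant in the exponent. The same is true of the additive estimation of \maxcut.

Our lower bound needs the ratio to be at most $1+k_0$, for a small constant $k_0$. It does not cover the ratio $2+\Omega(1)$ of~\cite{GMRS22}, and we do not know whether time $2^{o(1/\eps)}$ is possible there. It would also be interesting to remove the polylogarithmic loss under ETH in the case of constant density, and to extend Theorem~\ref{theo:dichotomy} to hereditary properties.

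\appendix

\section{Remaining Proofs}\label{sec:remaining}

\begin{proof}[Proof of Proposition~\ref{pre:nae}]
We use the reductions of Papadimitriou and Yannakakis~\cite{PY91}. Start with a gap 3-CNF formula, and add one global variable $z$. Replace each clause $\ell_1\vee\ell_2\vee\ell_3$ by the two not-all-equal clauses $(\ell_1,\ell_2,w)$ and $(-w,\ell_3,z)$, where $w$ is a fresh variable. Negating all variables preserves not-all-equal clauses, so we may assume that $z$ is false. Then some value of $w$ satisfies both new clauses if and only if the original clause is satisfied.

Next, replace each variable by one copy for each of its occurrences. On the copies, place a bounded-degree graph in which every set $S$ of at most half the vertices has at least $|S|$ outgoing edges. For each edge $\{u,u'\}$, add the clause $(x_u,-x_{u'},-x_{u'})$, which is satisfied exactly when $x_u=x_{u'}$. Switching the minority copies of a variable to the majority value repairs at least as many clauses as it breaks. So the minimum number of violated clauses is unchanged.

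The size grows by a constant factor, and every variable now has a bounded number of occurrences. This proves the statement under Gap-ETH.

Under ETH, the sparsification lemma~\cite{IPZ01} shows that 3-CNF formulas with $n$ variables and $O(n)$ clauses cannot be decided in time $2^{o(n)}$. The quasi-linear PCP theorem~\cite{Din07} turns such a formula, in polynomial time, into a 3-CNF formula with a constant gap and $O(n(\log n)^d)$ clauses, for a constant $d$. We then apply the same reductions and take $a_0=d+1$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:join}]
Giving each added set its own color shows that $E_r(H_1)\le E_2(H)$. For the converse, take an optimal $r$-coloring of $H_1$. Each added set consists of non-adjacent twins, so we may assume that it is monochromatic. If two added sets share a color, the cost is at least $h^2\ge E_2(H)$.

Otherwise, exactly two colors are unused by the added sets. A vertex of $H$ that has the color of an added set lies in at least $h$ monochromatic edges. Giving it one of the two unused colors would leave it in at most $h-1$. By optimality there is no such vertex. So $H$ is colored with two colors, and the cost is at least $E_2(H)$.
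\end{proof}

\section{Large Deviation Inequalities}

\begin{lem}[Bounded differences, see~\cite{DP09}]\label{lem:bounded}
Let $X$ be a function of at most $J$ independent random variables. Suppose that changing any one of them changes $X$ by at most $2$. Then, for every $\delta>0$,
\[
\pr(|X-\E X|\ge\delta)\le2\exp\bigl(-\delta^2/(2J)\bigr).
\]
\end{lem}

\begin{lem}[Chernoff bound, see~\cite{DP09}]\label{lem:chernoff}
Let $X$ be a sum of independent random variables with values in $[0,1]$, and let $0<\delta<1$.
\begin{itemize}
\item[(i)] If $\E X\le\mu$, then $\pr(X\ge(1+\delta)\mu)\le e^{-\delta^2\mu/3}$.
\item[(ii)] If $\E X\ge\mu$, then $\pr(X\le(1-\delta)\mu)\le e^{-\delta^2\mu/3}$.
\end{itemize}
\end{lem}

\end{document}
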